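\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fu}{\mathfrak u}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
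\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\Be}{\mathrm B_e}
\newcommand{\BdR}{\mathrm B_{\dR}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\wsq}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}

\title[A direct proof of affine linear and quadratic Chabauty]{A direct proof of the linear and quadratic Chabauty criteria for affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorems of Leonhardt, L\"udtke and M\"uller on the finiteness and size of refined Chabauty--Kim loci of affine hyperbolic curves in depth at most~$2$. The main point is that a linear combination of Selmer cocycles whose moments of order at most~$2$ vanish is an abelian cocycle. This replaces the theory of weight-filtered Selmer schemes. The other steps use Abhyankar's lemma, Dirichlet's unit theorem and one determinant, and they lead to a smaller bound.
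\end{abstract}

\maketitle

\section{Introduction}
\label{sec: introduction}

Let $S$ be a finite set of primes, and let $\cY/\bZ_S$ be a regular model of an affine hyperbolic curve $Y/\bQ$. For a prime $p\notin S$ of good reduction, Kim's method \cite{Kim05,Kim09}, in the refined form of Betts--Dogra \cite{BeD19}, defines sets
\[ \cY(\bZ_S)\subseteq\cY(\bZ_p)_{S,2}\subseteq\cY(\bZ_p)_{S,1}\subseteq\cY(\bZ_p). \]
The middle two are the quadratic and the linear \emph{refined Chabauty--Kim locus}. Leonhardt, L\"udtke and M\"uller \cite{LLM23} found numerical conditions under which these loci are finite, and further conditions under which their size is explicitly bounded. Their theorems extend results of Balakrishnan--Dogra \cite{BD18,BD19,BD21} on projective curves. The purpose of this paper is to prove them with much less machinery.

In the linear case, Leonhardt and L\"udtke \cite{LL25,LL26} have since treated $\cY(\bZ_S)$ by means of the generalised Jacobian and arithmetic intersection theory. That approach does not cover the quadratic case, for which we know of no proof other than the original one.

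We need some notation. Write $Y=X\setminus D$ with $X$ smooth and projective and $D\ne\varnothing$ reduced. Write $\cY=\cX\setminus\cD$, where $\cX/\bZ_S$ is a regular model of $X$ and $\cD$ is the closure of $D$. We assume that $\cY(\bZ_S)\neq\varnothing$, that $\cX_{\bF_p}$ is smooth and that $\cD_{\bF_p}$ is \'etale. Superscripts $\pm$ denote eigenspaces of complex conjugation. We put:
\begin{itemize}
\item $g$ the genus of $X$, $J$ its Jacobian, and $V\coloneqq V_pJ$;
\item $r_p$ the $p^\infty$-Selmer rank of $J$, which is $\dim\rH^1_f(G_\bQ,V)$ by \cite[\S3]{BK90};
\item $\rho\coloneqq\rank\NS(J)$ and $\rho_f\coloneqq\rho+\rank\NS(J_\Qbar)^-$;
\item $n\coloneqq\#D(\Qbar)$, so that $2g+n-2>0$, and $s\coloneqq\#S$;
\item $b\coloneqq\#|D|+n_{\mathbb C}-1$, where $\#|D|$ counts the closed points of $D$ and $n_{\mathbb C}$ its conjugate pairs of non-real points;
\item $n_\ell$ the number of components of the special fibre of the \emph{model at $\ell$}. This is $\cX_{\bZ_\ell}$ for $\ell\notin S$, and the minimal regular normal crossings model of $(X,D)$ over $\bZ_\ell$ for $\ell\in S$.
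\end{itemize}

The main theorem is \cite[Theorem~A]{LLM23}.

\begin{thmABC}\label{thm: A}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $g-r_p+b-s>0$, then $\cY(\bZ_p)_{S,1}$ is finite.
\item If $g-r_p+\rho_f+b-s>0$, then $\cY(\bZ_p)_{S,2}$ is finite.
\end{enumerate}
\end{thmABC}

The locus $\cY(\bZ_p)_{S,2}$ is a union of subsets $\cY(\bZ_p)_{S,2,\Sigma}$ indexed by reduction types~$\Sigma$; see Section~\ref{sec: strategy}. Set $c_2\coloneqq4$, $c_p\coloneqq\frac{p-1}{p-2}$ for odd $p$, and
\[ N\coloneqq(g+1)(3g+1)(2g+n-1). \]

\begin{thmABC}\label{thm: B}
Suppose that
\[ \tfrac12g(g+3)-\tfrac12r_p(r_p+3)+\rho_f+b-s>0. \]
Then each $\cY(\bZ_p)_{S,2,\Sigma}$ lies in the zero set of a nonzero Coleman algebraic function of weight at most~$2$, and has at most $c_pN\cdot\#\cY(\bF_p)$ elements. Consequently
\[ \#\cY(\bZ_p)_{S,2}\le c_p\cdot\prod_{\ell\in S}(n_\ell+n)\cdot\prod_{\ell\notin S}n_\ell\cdot\#\cY(\bF_p)\cdot N. \]
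\end{thmABC}

This implies \cite[Theorem~B]{LLM23}. There, $N$ is replaced by the larger number $(4g+2n-2)^2(g+1)$, and $c_p$ by the larger number $\kappa_p=1+\frac{p-1}{(p-2)\log p}$, respectively $\kappa_2=2+\frac2{\log2}$. The next statement likewise contains \cite[Theorems~C and~D]{LLM23}. Let $h_\BK\coloneqq\dim\rH^1_f(G_\bQ,\Hom(\wsq V,\bQ_p(1)))$.

\begin{thmABC}\label{thm: C}
Theorems~\ref{thm: A}(2) and~\ref{thm: B} also hold with $\rho+g(g-1)-h_\BK$ in place of $\rho_f$.
\end{thmABC}

The proofs in \cite{LLM23} have four ingredients. We replace each of them by a short argument, given in full.
\begin{enumerate}[label=(\roman*)]
\item In place of the structure theory of Selmer schemes, with their weight filtrations and Hilbert series \cite[\S\S2, 3, 6]{Bet23}, we add up cocycles in such a way that all commutators cancel (Lemma~\ref{lem: cancellation}). This shows that localisation at $p$ is a quadratic map, modulo a subspace of controlled dimension. Finiteness and the existence of weight~$2$ functions both follow by counting polynomials.
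\item In place of the theory of unipotent Kummer maps away from $p$ \cite{BeD19}, \cite[\S6.1]{Bet23}, we apply Abhyankar's lemma on the given model (Lemma~\ref{lem: local}). No semistable model or reduction graph is needed.
\item In \cite{LLM23} the terms $b$ and $\rho_f$ come from separate calculations, the second using Galois descent for Selmer groups and Poitou--Tate duality. Here both come from one application of the unit theorem (Lemma~\ref{lem: units}). Global duality is used only for Theorem~\ref{thm: C}, whose statement involves a dual Selmer group.
\item In place of the zero estimate in arbitrary weight \cite[\S5]{Bet23}, we use one determinant of size $g+1$ (Lemma~\ref{lem: zeros}). Theorem~\ref{thm: A} does not need this step.
\end{enumerate}
From Chabauty--Kim theory we keep only the definitions and the standard description of the Kummer map at $p$. These are stated in Section~\ref{sec: strategy}, and they are also used in \cite{LLM23}.

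\begin{rem}[Sources of the ideas]
The quotients of the fundamental group that we use are those of \cite{LLM23}. That depth~$2$ classes obey quadratic relations is the principle behind the use of cup products in \cite{Kim10} and of $p$-adic heights in \cite{BD18,BD21}. Linear dependences among several points appear in \cite{Bro17} and \cite[Theorem~C]{Bet23}. Lemma~\ref{lem: cancellation} is an elementary form of these ideas which handles all places at once. The statement of Lemma~\ref{lem: local} is essentially in \cite{BeD19,Bet23}, following \cite{Oda95,KT08}. Lemma~\ref{lem: units} is the easy half of a calculation in \cite[\S2]{BD21}. Lemma~\ref{lem: zeros} streamlines the method of differential operators of \cite{BD19} and its divided power version in \cite[\S5]{Bet23}.
\end{rem}

\section{Examples}
\label{sec: examples}

We compare the bounds in two of the cases considered in \cite[\S2]{LLM23}.

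\begin{example}[One cusp, rank equal to genus]
Let $n=1$, $S=\varnothing$ and $r_p=g\ge1$. Then $b=0$ and $\rho_f\ge1$, so Theorem~\ref{thm: B} applies. The factor $16g^2(g+1)$ of the earlier bound becomes $N=2g(g+1)(3g+1)$.
\end{example}

\begin{example}[The thrice-punctured line]
Let $Y=\bP^1\setminus\{0,1,\infty\}$ and $S=\{2\}$. Then $b=2$ and $N=2$. Only the three cuspidal reduction types occur at~$2$, so $\#\cY(\bZ_p)_{S,2}\le6(p-1)$. The general bound of \cite{LLM23} gives $48(p-2)\kappa_p$.
\end{example}

\section{General strategy}
\label{sec: strategy}

Let $U_Y$ be the $\bQ_p$-pro-unipotent \'etale fundamental group of $Y_\Qbar$ at an $S$-integral base point, and write $G_\ell\coloneqq G_{\bQ_\ell}$. We call a $G_\bQ$-equivariant quotient $U$ of $U_Y$ \emph{admissible} if the natural map $U_Y\to V$ makes it a central extension
\[ 1\lto Z\lto U\lto V\lto1, \]
and if $Z^{G_K}=0$ for all finite extensions $K/\bQ_\ell$ with $\ell\ne p$. Fix such a $U$, and denote the projection to $V$ by $u\mapsto\bar u$. We identify $U$ with its Lie algebra $\fu$. Then the Galois action is linear, the bracket factors through a map $\wsq V\to Z$, and
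\begin{equation}\label{eq: group law}
u\cdot u'=u+u'+\tfrac12[\bar u,\bar u'],\qquad u^{-1}\cdot\sigma u=\sigma u-u-\tfrac12[\bar u,\sigma\bar u].
\end{equation}

By a \emph{local point} at $\ell$ we mean an element of $\cY(\bZ_\ell)$ if $\ell\notin S$, and of $Y(\bQ_\ell)$ if $\ell\in S$. Its path torsor defines a class $j_\ell(x)\in\rH^1(G_\ell,U)$. Consider its reduction on the model at $\ell$. If this lies on the closure of $D$, which can happen only for $\ell\in S$, then the \emph{type} of $x$ is the reduction itself, and is called \emph{cuspidal}. Otherwise the type of $x$ is the component containing the reduction. A \emph{reduction type} $\Sigma=(\Sigma_\ell)$ is a choice of a type at every prime. There are at most
\begin{equation}\label{eq: types}
\prod_{\ell\in S}(n_\ell+n)\cdot\prod_{\ell\notin S}n_\ell
\end{equation}
reduction types.

\begin{defn}[{\cite{BeD19}, \cite[\S6.2]{Bet23}}]
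The refined Selmer scheme $\Sel_{\Sigma,U}$ is the affine $\bQ_p$-scheme of finite type parametrising the classes in $\rH^1(G_\bQ,U)$ which are crystalline at $p$ and which lie, at each $\ell\neq p$, in the Zariski closure of the classes $j_\ell(x)$ with $x$ of type $\Sigma_\ell$. The locus $\cY(\bZ_p)_{S,U,\Sigma}$ is the preimage under $j_p$ of the scheme-theoretic image of $\loc_p\colon\Sel_{\Sigma,U}\to\rH^1_f(G_p,U)$. Its union over all $\Sigma$ is $\cY(\bZ_p)_{S,U}$.
\end{defn}

The loci of the introduction are defined in the same way, using the maximal quotients of $U_Y$ of nilpotency class $1$ and $2$. As $U$ has class at most $2$, we have $\cY(\bZ_p)_{S,2,\Sigma}\subseteq\cY(\bZ_p)_{S,U,\Sigma}$.

We quote three facts about the prime $p$. They are purely local and hold without any hypothesis on ranks. Put $\Be\coloneqq\mathrm B_{\mathrm{cris}}^{\varphi=1}$, $U^\dR\coloneqq U(\BdR)^{G_p}$ and $F^0U^\dR\coloneqq U(\BdR^+)^{G_p}$, and similarly for $V$ and $Z$. Recall that $\dim V^\dR/F^0=g$.
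\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} (\cite{Kim09,Ols11}, \cite[\S3.1]{Bet23}.) The representation $\fu$ is crystalline at $p$, and $V\otimes\Be$ and $Z\otimes\Be$ have no nonzero $G_p$-invariants. There is an isomorphism of schemes $\log\colon\rH^1_f(G_p,U)\to F^0\backslash U^\dR$, given as follows with coefficients in any finite extension of $\bQ_p$. A crystalline cocycle can be written $\xi(\sigma)=u^{-1}\cdot\sigma u$ with $u\in U(\Be)$, and $\log\xi$ is the coset of those $t\in U^\dR$ for which $t\cdot u\in U(\BdR^+)$. For $V$ and $Z$ the same recipe gives, up to sign, the linear Bloch--Kato logarithm.
\item\label{P2} (\cite[Theorem~1]{Kim09}, with the identity principle of \cite{Bes02}.) If $\alpha\ne0$ is a regular function on $F^0\backslash U^\dR$, then $\alpha\circ\log\circ j_p$ is a nonzero convergent power series on every residue disc. In particular it has finitely many zeros in $\cY(\bZ_p)$.
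\item\label{P3} (\cite[\S4]{Bet23}.) If $\alpha(u)$ is the sum of a linear form in $u\in U^\dR$ and a polynomial of degree at most $2$ in $\bar u$, then $\alpha\circ\log\circ j_p$ is a Coleman algebraic function of weight at most~$2$. We recall this notion in Section~\ref{sec: zeros}.
\end{enumerate}

We choose linear coordinates on $F^0\backslash U^\dR$. Take a vector space complement $T_Z$ of $F^0Z^\dR$ in $Z^\dR$, and extend it to a complement $T$ of $F^0U^\dR$ in $U^\dR$. Then $T\cap Z^\dR=T_Z$ and $T/T_Z\cong V^\dR/F^0$. Every $u\in U^\dR$ is uniquely a product $u_0\cdot t$ with $u_0\in F^0U^\dR$ and $t\in T$. Indeed, $\bar u=\bar u_0+\bar t$ determines $\bar u_0$ and $\bar t$ as linear functions of $\bar u$, and then $u_0$ and $t$ are determined by
\begin{equation}\label{eq: coordinates}
u_0+t=u-\tfrac12[\bar u_0,\bar t\,].
\end{equation}
So we may identify $F^0\backslash U^\dR$ with $T$.

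Our theorems will follow from the next criterion, which we prove in Sections~\ref{sec: local} and~\ref{sec: cancellation}. Put
\[ \varepsilon(Z)\coloneqq\dim Z^\dR/F^0-\dim\rH^1_f(G_\bQ,Z). \]

\begin{prop}\label{prop: criterion}
Let $U$ be admissible and let $\Sigma$ be a reduction type.
\begin{enumerate}[label=(\alph*)]
\item If $g+\varepsilon(Z)-s>r_p$, then $\cY(\bZ_p)_{S,U,\Sigma}$ is finite.
\item If $\frac12g(g+3)+\varepsilon(Z)-s>\frac12r_p(r_p+3)$, then some Coleman algebraic function of weight at most $2$, nonzero on every residue disc, vanishes on $\cY(\bZ_p)_{S,U,\Sigma}$.
\end{enumerate}
\end{prop}

\section{The local conditions away from \texorpdfstring{$p$}{p}}
\label{sec: local}

Let $\ell\ne p$. For every finite extension $K/\bQ_\ell$ we have $V^{G_K}=0$, since $J(K)$ has finite torsion. Local duality and the local Euler characteristic formula then give $\rH^1(G_\ell,V)=0$. Hence $\rH^1(G_\ell,Z)\to\rH^1(G_\ell,U)$ is bijective, with coefficients in any $\bQ_p$-algebra. We thus regard the scheme $\rH^1(G_\ell,U)$ as the vector space $\rH^1(G_\ell,Z)$.

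We use Abhyankar's lemma in the following form \cite[XIII, \S5]{SGA1}. Let $A$ be a strictly henselian regular local ring of residue characteristic different from $p$, and let $h_1,\dots,h_k$ be part of a regular system of parameters. Then the Kummer characters of the $h_i$ identify the maximal pro-$p$ quotient of $\pi_1(\Spec A[1/h_1\cdots h_k])$ with $\bZ_p(1)^k$.

\begin{lemma}\label{lem: local}
The classes $j_\ell(x)$ with $x$ of type $\Sigma_\ell$ lie in a single coset of a subspace $L_\ell\subseteq\rH^1(G_\ell,Z)$, where $\dim L_\ell\le1$ if $\Sigma_\ell$ is cuspidal and $L_\ell=0$ otherwise.
\end{lemma}

\begin{proof}
The base point gives a homomorphism $\pi_1(Y_{\bQ_\ell})\to U(\bQ_p)\rtimes\Aut(U)$. Its composite with the section of a point $x$ has the form $\psi_x(\sigma)=(\xi_x(\sigma),\sigma)$, where the cocycle $\xi_x$ represents $j_\ell(x)$. Choose a finite extension $K/\bQ_\ell$ such that $G_K$ acts on $U$ through a pro-$p$ group. Let $\pi$ be a uniformiser of $K$ and $I\subseteq G_K$ the inertia group. The image $\Gamma$ of $\pi_1(Y_{K^{\mathrm{nr}}})$ is a pro-$p$ group, because compact subgroups of $U(\bQ_p)$ are. So $\psi_x|_I$ factors through the quotient $\bZ_p(1)$ of $I$.

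We first note that $\rH^1(G_\ell,Z)\to\rH^1(I,U)$ is injective. By \eqref{eq: group law}, two $Z$-valued cocycles that are cohomologous in $U$ are cohomologous in the linear representation $\fu$. Moreover the maps
\[ \rH^1(G_\ell,Z)\lto\rH^1(G_K,Z)\lto\rH^1(G_K,\fu)\lto\rH^1(I,\fu) \]
are injective: the first by corestriction, the second since $V^{G_K}=0$, and the third since its kernel $\fu^I/(\mathrm{Frob}-1)\fu^I$ has the same dimension as $\fu^{G_K}=0$.

Now let $x$ have type $\Sigma_\ell$. As the model is regular, $x$ reduces to a smooth point of the special fibre. The component $C$ through this point is therefore geometrically irreducible, and it depends only on $\Sigma_\ell$. Base change the smooth locus of the model to $\cO_{K^{\mathrm{nr}}}$. Let $A$ and $A_C$ be its strict henselisations at the reduction of $x$ and at the generic point of $C$. Abhyankar's lemma for $A_C[1/\pi]$ gives a homomorphism $\psi_C\colon\bZ_p(1)\to\Gamma$, whose conjugacy class depends only on $C$. We compare $\psi_C$ and $\psi_x$ using the maps $A\to A_C$ and $x\colon A\to\cO_{K^{\mathrm{nr}}}$.

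If $\Sigma_\ell$ is not cuspidal, then $\Spec A[1/\pi]$ maps to $Y$ and has pro-$p$ fundamental group $\bZ_p(1)$. Both maps fix $\pi$, so both induce the identity of $\bZ_p(1)$. Hence $\psi_x|_I$ is conjugate in $\Gamma$ to $\psi_C$.

If $\Sigma_\ell$ is cuspidal, let $h$ be a local equation over $\bZ_\ell$ for the closure of $D$ at the point $\Sigma_\ell$. By the normal crossings condition, $h=0$ defines a $\bQ_\ell$-rational cusp, and $(\pi,h)$ is a regular system of parameters of $A$. The pro-$p$ fundamental group of $A[1/\pi h]$ is then $\bZ_p(1)^2$. Its second factor is the inertia group of the cusp, and maps to $\Gamma$ by a $G_\ell$-equivariant map $\iota\colon\bZ_p(1)\to Z$. The image of $\iota$ is central in $\Gamma$, as $I$ acts trivially on $\bZ_p(1)$. Since $h$ is a unit in $A_C$, our two maps induce $\tau\mapsto(\tau,0)$ and $\tau\mapsto(\tau,v_\pi(h(x))\tau)$. Hence $\psi_x|_I$ is conjugate in $\Gamma$ to
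\[ \tau\longmapsto\psi_C(\tau)\cdot\iota\bigl(v_\pi(h(x))\tau\bigr). \]

Let $y$ be another point of type $\Sigma_\ell$. Put $c=0$ in the first case. In the second, let $c$ be the image under $\iota$ of a Kummer cocycle of $h(y)/h(x)\in\bQ_\ell^\times$. We have shown that $\psi_y$ and $c\cdot\psi_x$ are conjugate on $I$ by an element of $\Gamma$. This element can be taken in $U(\bQ_p)$, because $\Gamma=(\Gamma\cap U(\bQ_p))\,\psi_y(I)$ and $\psi_y(I)$ is abelian. So $j_\ell(y)$ and $j_\ell(x)+[c]$ agree in $\rH^1(I,U)$, and are therefore equal. In the cuspidal case we take for $L_\ell$ the image under $\iota$ of the line $\rH^1(G_\ell,\bQ_p(1))$.
\end{proof}

\section{Linear combinations of Selmer classes}
\label{sec: cancellation}

Fix a reduction type $\Sigma$. Let $H_\Sigma\subseteq\rH^1(G_\bQ,Z)$ be the space of classes that are crystalline at $p$ and lie in $L_\ell$ at every $\ell\ne p$. Put $T_\Sigma\coloneqq\log\loc_p(H_\Sigma)\subseteq T_Z$. The kernel of $H_\Sigma\to\bigoplus_{\ell\in S}L_\ell$ is contained in $\rH^1_f(G_\bQ,Z)$, so
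\begin{equation}\label{eq: m}
m\coloneqq\dim T_Z/T_\Sigma\ge\varepsilon(Z)-s.
\end{equation}

Let $E/\bQ_p$ be a finite extension. A class $\xi\in\Sel_{\Sigma,U}(E)$ has an image $a(\xi)$ in $\rH^1_f(G_\bQ,V)\otimes E$, and a logarithm $t(\xi)\coloneqq\log\loc_p\xi$ in $T\otimes E$. By \ref{P1}, $\overline{t(\xi)}$ is a linear function of $a(\xi)$, namely its logarithm.

\begin{lemma}[Cancellation of commutators]\label{lem: cancellation}
Let $\xi_i\in\Sel_{\Sigma,U}(E)$ be finitely many classes, and put $a_i\coloneqq a(\xi_i)$ and $t_i\coloneqq t(\xi_i)$. If $\lambda_i\in E$ satisfy
\begin{equation}\label{eq: moments}
\sum\lambda_i=0,\qquad\sum\lambda_ia_i=0,\qquad\sum\lambda_i\,a_i\otimes a_i=0,
\end{equation}
then $\sum\lambda_it_i\in T_\Sigma\otimes E$.
\end{lemma}

\begin{proof}
We extend all scalars to $E$ and drop it from the notation. Call a family $(v_i)$ in a vector space \emph{linear} if it is the image of $(a_i)$ under a linear map. A family is linear as soon as its image under an injective linear map is. For linear families $(v_i)$ and $(v_i')$ in $V$ or $V\otimes\BdR$, condition \eqref{eq: moments} gives
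\begin{equation}\label{eq: cancel}
\sum\lambda_iv_i=0,\qquad\sum\lambda_i[v_i,v_i']=0.
\end{equation}

Choose cocycles representing the elements of $\rH^1_f(G_\bQ,V)$ in a linear way. As $U\to V$ is onto, we can represent each $\xi_i$ by a cocycle lifting the chosen representative of $a_i$. Then $(\bar\xi_i)$ is a linear family of cocycles. By \eqref{eq: cancel}, the function $\zeta\coloneqq\sum\lambda_i\xi_i$ takes values in $Z$. We now multiply each equation satisfied by $\xi_i$ by $\lambda_i$ and sum over $i$.

\emph{The cocycle condition} reads
\[ \xi_i(\sigma\tau)=\xi_i(\sigma)+\sigma\xi_i(\tau)+\tfrac12[\bar\xi_i(\sigma),\sigma\bar\xi_i(\tau)]. \]
The brackets cancel in the sum, so $\zeta$ is a cocycle.

\emph{At $\ell\neq p$}, Lemma~\ref{lem: local} gives elements $u_i\in U$ and $Z$-valued cocycles $c_i$, with classes in a single coset of $L_\ell$, such that
\[ \xi_i(\sigma)=c_i(\sigma)+\sigma u_i-u_i-\tfrac12[\bar u_i,\sigma\bar u_i]\qquad(\sigma\in G_\ell). \]
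The coboundary of $\bar u_i$ is $\bar\xi_i|_{G_\ell}$, and $V^{G_\ell}=0$, so $(\bar u_i)$ is linear. Hence $u\coloneqq\sum\lambda_iu_i$ lies in $Z$, and $\zeta(\sigma)=\sum\lambda_ic_i(\sigma)+\sigma u-u$. Since $\sum\lambda_i=0$, the class of $\zeta|_{G_\ell}$ lies in $L_\ell$.

\emph{At $p$}, \ref{P1} gives elements $u_i\in U(\Be)$ such that, for $\sigma\in G_p$,
\[ \xi_i(\sigma)=\sigma u_i-u_i-\tfrac12[\bar u_i,\sigma\bar u_i],\qquad t_i+u_i+\tfrac12[\bar t_i,\bar u_i]\in U(\BdR^+). \]
The family $(\bar t_i)$ is linear, and so is $(\bar u_i)$ since $(V\otimes\Be)^{G_p}=0$. Hence $u\coloneqq\sum\lambda_iu_i$ lies in $Z\otimes\Be$, the sum $t\coloneqq\sum\lambda_it_i$ lies in $T_Z$, and
\[ \zeta(\sigma)=\sigma u-u,\qquad t+u\in Z\otimes\BdR^+. \]
So $\zeta$ is crystalline at $p$ with logarithm $t$. Altogether $[\zeta]\in H_\Sigma$ and $t\in T_\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: criterion}]
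Choose a basis $x_1,\dots,x_g,y_1,\dots,y_m$ of the linear forms on $T/T_\Sigma$ such that the $x_j$ vanish on $T_Z$. Via $\xi\mapsto t(\xi)$, view them as functions on $\Sel_{\Sigma,U}(\Qbar_p)$. Each $x_j$ is a linear form in the $r_p$ coordinates of $a(\xi)$. Let $P$ be the finite-dimensional space of functions that are polynomials of degree at most $2$ in these coordinates. Lemma~\ref{lem: cancellation} says that every finite linear combination of point evaluations which annihilates $P$ also annihilates $y_k$. By linear algebra, $y_k\in P$.

In case (a), \eqref{eq: m} gives $g+m>r_p$. The $x_j$ and $y_k$ are polynomials in $r_p$ variables, so they are algebraically dependent. In case (b), the list
\[ 1,\qquad x_j,\qquad x_ix_j\ \ (i\le j),\qquad y_k \]
consists of $1+\frac12g(g+3)+m$ elements of $P$, and $\dim P\le1+\frac12r_p(r_p+3)$. So these elements are linearly dependent.

In either case we obtain a nonzero polynomial $\alpha(x,y)$ on $T$ which vanishes at every $t(\xi)$. We may take its coefficients in $\bQ_p$, because it expresses a linear relation between regular functions on the reduced scheme of $\Sel_{\Sigma,U}$ that are defined over $\bQ_p$. Then $\alpha\circ\log$ vanishes at all points of the scheme-theoretic image of $\loc_p$, so $\alpha\circ\log\circ j_p$ vanishes on $\cY(\bZ_p)_{S,U,\Sigma}$. Now \ref{P2} proves (a). In case (b), \eqref{eq: coordinates} shows that $\alpha$ has the shape required in \ref{P3}, so \ref{P2} and \ref{P3} prove (b).
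\end{proof}

\begin{rem}[$r$ versus $r_p$]
Following Balakrishnan--Dogra \cite{BD18}, one may impose the additional condition $a(\xi)\in J(\bQ)\otimes\bQ_p$. The same proof then applies with $r=\rank J(\bQ)$ variables instead of $r_p$. So all our theorems hold for the modified loci with $r$ in place of $r_p$, as in \cite{LLM23}.
\end{rem}

\section{Artin--Tate quotients}
\label{sec: Artin-Tate}

Let $U_{\max}$ be the largest quotient of $U_Y$ that is a central extension of $V$, and let $Z_{\max}$ be the kernel of $U_{\max}\to V$. Commutators and the inertia groups of the cusps give a $G_\bQ$-equivariant surjection
\[ \wsq V\oplus\bQ_p(1)^{D(\Qbar)}\lto Z_{\max}. \]
By the standard presentation of the fundamental group of a punctured surface, its kernel is the line spanned by $\sum_i\alpha_i\wedge\beta_i+\sum_x\gamma_x$. Here $\alpha_i,\beta_i$ is a symplectic basis of $V$ and $\gamma_x$ is the loop around the cusp $x$. Let $Z_D\subseteq\bQ_p(1)^{D(\Qbar)}$ be the subspace where the coordinates sum to zero. Then $\wsq V\oplus Z_D$ is a complement to this line, so
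\begin{equation}\label{eq: Zmax}
Z_{\max}\cong\wsq V\oplus Z_D.
\end{equation}
Every equivariant quotient $Z$ of $Z_{\max}$ defines a quotient $U$ of $U_Y$ which is a central extension of $V$ by $Z$. If $Z=\Hom(M,\bQ_p(1))$ for a representation $M$ with finite image, then $U$ is admissible, because the cyclotomic character has infinite order on each $G_K$.

\begin{lemma}\label{lem: units}
Let $M$ be a finite-dimensional $\bQ_p$-representation of $G_\bQ$ with finite image, and let $Z=\Hom(M,\bQ_p(1))$. Then $\varepsilon(Z)\ge\dim M^{G_\bQ}+\dim M^-$.
\end{lemma}

\begin{proof}
Let $G_\bQ$ act on $M$ through the finite group $G=\Gal(L/\bQ)$. Over $L$, the representation $Z$ is a sum of copies of $\bQ_p(1)$, so $\dim Z^\dR/F^0=\dim M$. Restriction to $G_L$ is injective on $\rH^1$, and it preserves the properties of being unramified and of being crystalline. By Kummer theory, $\rH^1_f(G_L,\bQ_p(1))=\cO_L^\times\otimes\bQ_p$ \cite{BK90}. We thus obtain an injection
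\[ \rH^1_f(G_\bQ,Z)\hookrightarrow\Hom_G(M,\cO_L^\times\otimes\bQ_p). \]
By Dirichlet's unit theorem, $(\cO_L^\times\otimes\bQ)\oplus\bQ$ has the same character as the permutation representation of $G$ on the infinite places of $L$. By Frobenius reciprocity, the right-hand side therefore has dimension $\dim M^+-\dim M^G$. Subtracting this from $\dim M$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
For (1), take $Z=Z_D$, so that $U$ is the abelianisation of $U_Y$. Here $M=\bQ_p^{D(\Qbar)}/\bQ_p$. Its invariants have dimension $\#|D|-1$ and $\dim M^-=n_{\mathbb C}$, so $\varepsilon(Z_D)\ge b$.

For (2), the Kummer sequence gives an equivariant injection
\begin{equation}\label{eq: NS}
M'\coloneqq\NS(J_\Qbar)\otimes\bQ_p\hookrightarrow\rH^2(J_\Qbar,\bQ_p(1))=\Hom(\wsq V,\bQ_p(1)).
\end{equation}
The action on $M'$ has finite image, since $\NS(J_\Qbar)$ is finitely generated. By \eqref{eq: Zmax} and the dual of \eqref{eq: NS}, the representation $Z=\Hom(M'\oplus M,\bQ_p(1))$ is a quotient of $Z_{\max}$. Lemma~\ref{lem: units} gives $\varepsilon(Z)\ge\rho_f+b$.

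In both cases, apply Proposition~\ref{prop: criterion}(a) to each of the finitely many reduction types.
\end{proof}

\section{Zeros of functions of weight 2}
\label{sec: zeros}

A \emph{Coleman algebraic function of weight at most $2$} \cite[\S4.1]{Bet23} has the form $f=\mu(e)$, for the following data. First, $\cE$ is a vector bundle on $X_{\bQ_p}$ with a connection $\nabla$ having logarithmic poles along $D$. It has a $\nabla$-stable filtration $0\subseteq\cE_0\subseteq\cE_1\subseteq\cE_2=\cE$ whose graded pieces are sums of copies of $(\cO_X,\rd)$, and $\nabla$ has no poles on $\cE_1$ or on $\cE/\cE_0$. Second, $\mu\colon\cE\to\cO_X$ is $\cO_X$-linear. Third, $e$ is a Frobenius-compatible family of horizontal sections on the residue discs.

\begin{lemma}\label{lem: zeros}
If such a function $f$ is not identically zero on a residue disc of $\cY(\bZ_p)$, then it has at most $c_pN$ zeros there.
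\end{lemma}

\begin{proof}
Choose a $\bZ_p$-point of the disc and a parameter $z$ at it, so that the completed local ring of $\cX_{\bZ_p}$ at its reduction is $\bZ_p[\![z]\!]$. We compute in $\bQ_p(\!(z)\!)$. By Riemann--Roch, $\Omega^1(\cD)$ has a global section $\omega$ over $\bZ_p$ with $\omega/\rd z\in\bZ_p[\![z]\!]^\times$; if $g\ge1$ one can take it holomorphic. Let $\Delta$ be its divisor as a section of $\Omega^1_X(D)$. It has degree $2g+n-2$ and does not meet the disc. Put $\partial\coloneqq\rd/\omega$.

For a power series $\phi=\sum\phi_jz^j$, possibly vector-valued, let $\Lambda_k(\phi)$ be the $\bZ_p$-span of the values $\partial^j\phi(0)$ with $j\le k$. Since $\partial$ is a unit multiple of $\rd/\rd z$, this is also the span of the $j!\,\phi_j$ with $j\le k$. Hence:
\begin{equation}\label{eq: span}
\text{if all $\phi_j$ lie in the $\bZ_p$-span of $\phi_0,\dots,\phi_k$, then $\Lambda_\infty(\phi)=\Lambda_k(\phi)$.}
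\end{equation}
We will show that $\Lambda_\infty(f)=\Lambda_N(f)$.

\emph{Step 1: a determinant.} Let $\omega_1,\dots,\omega_g$ be a $\bZ_p$-basis of the holomorphic differentials, and put $w_i\coloneqq\omega_i/\omega$ and $w\coloneqq(w_1,\dots,w_g)$. No nonzero holomorphic differential modulo $p$ vanishes to order $2g-1$. So the coefficients of $w$ of index at most $2g-2$ span $\bZ_p^g$. By \eqref{eq: span}, the lattice $\Lambda_\infty(w)$ has a basis $\partial^{k_1}w(0),\dots,\partial^{k_g}w(0)$ with distinct $k_j\le2g-2$. After a $\bQ_p$-linear change of the $\omega_i$, we may assume that this is the standard basis of $\bZ_p^g$. Put $w_0\coloneqq\partial f$ and $k_0\coloneqq2g$, and expand along the row $i=0$:
\begin{equation}\label{eq: R}
R\coloneqq\det\bigl(\partial^{k_j}w_i\bigr)_{0\le i,j\le g}=\sum_{j=0}^gq_j\,\partial^{k_j+1}f.
\end{equation}
The cofactors satisfy $q_0(0)=1$ and, by the Leibniz rule, $\Lambda_\infty(q_j)\subseteq\bZ_p$. For $g=0$ this just says $R=\partial f$.

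\emph{Step 2: $R$ is a rational function.} The map $\theta\coloneqq\rd\circ\mu-(\mu\otimes1)\circ\nabla\colon\cE\to\Omega^1_X(D)$ is $\cO_X$-linear, and $\rd f=\theta(e)$. It vanishes on $\cE_0$, because $\mu$ is constant on a global horizontal basis. On the trivial bundle $\cE_1/\cE_0$ it is therefore given by holomorphic differentials. Cover $X$ by Zariski open sets on which the filtration splits. In such a splitting, the component of $e$ in $\cE/\cE_1$ is constant, so the component in $\cE_1/\cE_0$ has algebraic derivative. Thus
\[ \rd f=\eta+\sum_{i=1}^gG_i\,\omega_i, \]
where $\eta$ and the $\rd G_i$ are algebraic sections of $\Omega^1_X(D)$ on the open set. Now $\partial$ maps $\cO(k\Delta)$ into $\cO((k+2)\Delta)$. By induction on $k$, the functions
\[ \partial^kw_i\quad(1\le i\le g)\qquad\text{and}\qquad\partial^kw_0-\sum_{i=1}^gG_i\,\partial^kw_i \]
are algebraic sections of $\cO((2k+1)\Delta)$ on the open set. Row operations remove the $G_i$ from the determinant. Moreover
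\[ \sum_{j=0}^g(2k_j+1)\le\sum_{k=g}^{2g}(2k+1)=(g+1)(3g+1). \]
So $R$ is a global section of $\cO((g+1)(3g+1)\Delta)$. If $R\ne0$, it has no poles on the disc and at most $B\coloneqq(g+1)(3g+1)(2g+n-2)$ zeros. By Weierstrass preparation, a coefficient of largest absolute value then occurs at an index at most $B$. By \eqref{eq: span} we get $\Lambda_\infty(R)=\Lambda_B(R)$, which is also true if $R=0$.

\emph{Step 3: counting zeros.} Applying $\partial^k$ to \eqref{eq: R} gives
\[ \partial^kR(0)\equiv\partial^{k+2g+1}f(0)\pmod{\Lambda_{k+2g}(f)}. \]
For $k\le B$ this shows that $\Lambda_\infty(R)\subseteq\Lambda_{B+2g+1}(f)$. For $k>B$ it then shows that $\Lambda_{k+2g+1}(f)=\Lambda_{k+2g}(f)$. Since $B+2g+1\le N$, we obtain $\Lambda_\infty(f)=\Lambda_N(f)$.

After scaling, we thus have $f=\sum d_kz^k/k!$ with all $d_k\in\bZ_p$, and with $d_k$ a unit for some $k\le N$. Let $\nu=1$ if $p$ is odd and $\nu=2$ if $p=2$. The $k$-th coefficient of $f(p^\nu z)$ has valuation at least $k(\nu-\frac1{p-1})$, and some coefficient has valuation at most $\nu N$. By Strassmann's theorem, $f$ has at most $\nu N/(\nu-\frac1{p-1})$ zeros with $z\in p^\nu\bZ_p$. For odd $p$ this is $c_pN$. For $p=2$ it is $2N$, and the residue disc is covered by two such smaller discs.
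\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Take the quotient $U$ from the proof of Theorem~\ref{thm: A}(2), for which $\varepsilon(Z)\ge\rho_f+b$. For each $\Sigma$, Proposition~\ref{prop: criterion}(b) provides the required function. By Lemma~\ref{lem: zeros} it has at most $c_pN$ zeros in each of the $\#\cY(\bF_p)$ residue discs. The number of reduction types is at most \eqref{eq: types}.
\end{proof}

\begin{rem}[Depth 1]
If $U$ is abelian there are no brackets, and the third condition in \eqref{eq: moments} is not needed. The $y_k$ are then polynomials of degree at most $1$ in $a(\xi)$. So $1$, the $x_j$ and the $y_k$ are linearly dependent as soon as $g+m>r_p$. The conclusions of Theorem~\ref{thm: B} therefore hold for $\cY(\bZ_p)_{S,1}$ under the hypothesis of Theorem~\ref{thm: A}(1). For $\cY(\bZ_S)$ itself and $p>2g+n$, a sharper bound is given in \cite{LL25}.
\end{rem}

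\section{The maximal central extension}
\label{sec: maximal}

It remains to apply the criterion to $U_{\max}$.

\begin{proof}[Proof of Theorem~\ref{thm: C}]
Put $W\coloneqq\wsq V$, and let $K/\bQ_\ell$ be finite with $\ell\ne p$. By Grothendieck's weight--monodromy theorem for abelian varieties \cite[IX]{SGA7}, the Frobenius weights on the inertia invariants of $V\otimes V$ are at most $-2$. Hence $W^{G_K}=0$, and $U_{\max}$ is admissible by \eqref{eq: Zmax}. Poitou--Tate duality, in the form \cite[II.2.2.2]{FPR94}, says that
\[ \varepsilon(W)=\dim W^+-\dim W^{G_\bQ}+\dim W^\vee(1)^{G_\bQ}-\dim\rH^1_f(G_\bQ,W^\vee(1)). \]
Since $\dim V^+=\dim V^-=g$, the first dimension is $g(g-1)$. The second is zero, the third is at least $\rho$ by \eqref{eq: NS}, and the fourth is $h_\BK$. Therefore
\[ \varepsilon(Z_{\max})=\varepsilon(W)+\varepsilon(Z_D)\ge\rho+g(g-1)-h_\BK+b. \]
We conclude as before from Proposition~\ref{prop: criterion} and Lemma~\ref{lem: zeros}.
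\end{proof}

\end{document}
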